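\documentclass[12pt,a4paper,leqno]{article}

\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\usepackage{amsthm}

\numberwithin{equation}{section}

\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\C}{\mathcal C}
\newcommand{\CC}{\mathbb C}
\newcommand{\Ex}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\One}{\mathbf1}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{From hitting probabilities\\
  to non-isomorphic product systems:\\
  a short proof of a theorem of B.~Tsirelson}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Tsirelson proved that the zero sets of Bessel processes of different
dimensions $\de\in(0,2)$ yield non-isomorphic product systems of
Hilbert spaces. We deduce this from the triangle inequality and the
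arcsine law, without classifying units, recovering the measure type,
or computing Hausdorff dimensions.
\end{abstract}

\section*{Introduction}
``It is very difficult to construct examples of types II and III''
(Arveson, as quoted in \cite[Introduction]{Ts03}). Tsirelson
\cite{Ts00}, building on ideas of A.~Vershik and J.~Warren, obtained a
continuum of examples from the zeros of Bessel processes. He
distinguishes them in three steps. First, all units are found, by
means of Arveson's covariance function and a characterization of the
Poisson process. Second, the measure type of the random set is
recovered from the projections attached to the only unit. Third, the
measure types are separated by the theorem on the Hausdorff dimension
of the range of a stable subordinator. The later accounts \cite{Ts03},
\cite{Li09}, \cite{Li14} also pass through units and measure types.

The proof given here needs none of the three steps. It follows just two
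vectors through an isomorphism: the constant function and the
normalized indicator of the empty set. By the triangle inequality, their
images in the second system bound the hitting probabilities of the
first random set (Lemma \ref{two}). A count of zeros in equidistant
intervals (Lemma \ref{comb}) violates the bound. See Sect.~4 for
Arveson's question and Theorem \ref{main} for Tsirelson's answer.
Sect.~1 recalls the construction of \cite{Ts00}, with proofs. Sect.~5,
which is not used for Theorem \ref{main}, shows that the systems are of
type $\mathrm{II}_0$.\footnote{%
 The asymmetric systems of \cite[Sect.~5]{Ts00} form a different
 family and are not considered here.}

Testing a product system on a sequence of unions of equidistant
intervals is also an idea of Tsirelson, who used it for systems with no
units (\cite[Sects.~8, 10]{Ts00b}, \cite[Sect.~2]{Ts03}). Liebscher
\cite{Li09}, in his chapter on an algebraic invariant, expresses an
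invariant of this kind through random sets when a unit exists. These
are the closest predecessors of Lemma \ref{two}, which is a direct,
quantitative form of the same principle. The estimates of Sect.~3 are
classical in method. The contribution of this note is the two-vector
inequality and its use as a shortcut to the theorem.

\section{The product systems}
Let $X$ be the Bessel process of dimension $\de\in(0,2)$,
instantaneously reflected at $0$, and put $q=\de/2$. Denote by $G_r$ a
random variable with the gamma density $x^{r-1}e^{-x}/\Gamma(r)$. We
take three standard facts for granted; see \cite[Chap.~XI, \S1]{RY}
for (a) and (b), and \cite{GY} for (c).

\smallskip
(a) $X$ is a continuous strong Markov process on $[0,\infty)$, and
$X(s)>0$ almost surely for each $s>0$.

(b) If $X(0)=0$, then $X(s)^2$ has the law of $2sG_q$.

(c) If $X(0)=a>0$, then the first zero $T$ of $X$ has the law of
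$a^2/(2G_{1-q})$. In particular, $T$ has a bounded, strictly positive
density on $(0,\infty)$.
\smallskip

Fix $a>0$. Write $Z$ for the zero set of $X$ started at $a$, and $Z_0$
for the zero set of $X$ started at $0$. By the strong Markov property
we may take $Z=T+Z_0$ with $T$ and $Z_0$ independent. Let $P_t$ be the
law of $Z\cap[0,t]$ on the standard Borel space $\C_t$ of closed subsets
of $[0,t]$, the empty set included. A change of $a$ replaces the law of
$T$, and hence $P_t$, by an equivalent measure.

\begin{lemma}\label{cut}
The cutting map
$C\mapsto(C_1,C_2)=\bigl(C\cap[0,s],\,(C-s)\cap[0,t]\bigr)$ sends
$P_{s+t}$ to a measure equivalent to $P_s\otimes P_t$.
\end{lemma}

\begin{proof}
The first piece has the law $P_s$. Given the path up to time $s$, the
second piece is the zero set on $[0,t]$ of a Bessel process started at
$X(s)>0$. So its conditional law given the first piece is a mixture of
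measures equivalent to $P_t$, and is itself equivalent to $P_t$.
\end{proof}

The cutting map is Borel and injective, so we may regard $P_{s+t}$ as a
measure on $\C_s\times\C_t$. Put $H_t=L_2(\C_t,P_t)$. The formula
\begin{equation}\label{prod}
(\psi_1\otimes\psi_2)(C)=\psi_1(C_1)\,\psi_2(C_2)\,
 \sqrt{\frac{d(P_s\otimes P_t)}{dP_{s+t}}(C)}
\end{equation}
identifies $H_s\otimes H_t$ unitarily with $H_{s+t}$. By the chain rule
for densities, the analogous formula holds for any finite number of
pieces, however they are bracketed. Thus the multiplication is
associative.

Call a section $t\mapsto\psi_t\in H_t$ measurable if it has a version
that is jointly Borel in $(t,C)$. The measures $P_t$ depend measurably
on $t$, so the densities in \eqref{prod} have a version jointly Borel in
$(s,t,C)$. Hence scalar products and tensor products of measurable
sections are measurable. The Gram--Schmidt process, applied to the
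indicators of a countable generating algebra, supplies measurable
orthonormal bases, which are infinite by (c). So $(H_t)$ is a product
system in the sense of \cite{Ar89}. It is the system $(H_{t,\de})$ of
\cite[Sect.~3]{Ts00}, written with one measure chosen from each measure
type.\footnote{%
 See \cite{Fl} for a general treatment in terms of such
 representatives. The Borel structure plays no role in Sects.~2--4.}

The empty set is an atom of $P_t$, of mass $\PP(T>t)$. We put
\[
v_t=\One_{\{\emptyset\}}\big/\sqrt{P_t(\{\emptyset\})}\,.
\]
Then $v_s\otimes v_t=v_{s+t}$, since both sides are nonnegative, have
norm $1$ and are supported by this atom.

\section{Two vectors}
Let $E\subsetneq[0,1]$ be a finite union of disjoint closed intervals of
positive length, and let
\[
A_E=\{C\in\C_1: C\cap E\ne\emptyset\}\,.
\]
Cut $[0,1]$ at the endpoints of these intervals. Collecting the factors
inside $E$ and those outside $E$, we get
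\[
H_1=K\otimes L\,,\qquad v_1=e\otimes f\,,
\]
where $e\in K$ and $f\in L$ are tensor products of vectors $v_t$. The
density in \eqref{prod} is positive, so $e\otimes L$ consists exactly of
the functions supported by sets whose pieces in $E$ are all empty.
Therefore
\begin{equation}\label{dist}
\dist(\psi,\,e\otimes L)=\|\One_{A_E}\psi\|\qquad\text{for }\psi\in H_1\,.
\end{equation}
Primes will mark the same objects for a second dimension $\de'$.

\begin{lemma}\label{two}
Let $\theta_t:H_t\to H'_t$ be unitary operators such that
$\theta_{s+t}=\theta_s\otimes\theta_t$ for all $s,t>0$. Then, for every
$E$ as above,
\[
\sqrt{P_1(A_E)}\le\|\One_{A_E}\,\theta_1(1)\|
 +\|\One_{A_E}\,\theta_1(v_1)\|\,,
\]
where $1\in H_1$ is the constant function.
\end{lemma}

\begin{proof}
We have $\theta_1=U\otimes V$ with unitary $U:K\to K'$ and $V:L\to L'$.
Let $e'\otimes y$ be the orthogonal projection of $\theta_1(1)$ onto
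$e'\otimes L'$; note that $\|y\|\le1$. By \eqref{dist} and the triangle
inequality,
\[
\sqrt{P_1(A_E)}=\dist\bigl(\theta_1(1),\,Ue\otimes L'\bigr)
 \le\|\theta_1(1)-e'\otimes y\|+\dist(e',\,\CC\,Ue)\,.
\]
The first term on the right equals $\|\One_{A_E}\theta_1(1)\|$, by
\eqref{dist} for the second system. Since $e'$, $Ue$ and $Vf$ have norm
$1$, the second term equals
\[
\dist(Ue,\,\CC e')=\dist(Ue\otimes Vf,\,e'\otimes L')
 =\|\One_{A_E}\theta_1(v_1)\|\,.\qedhere
\]
\end{proof}

The point is that the two vectors $\theta_1(1)$ and $\theta_1(v_1)$ do
not depend on $E$. We shall need to know nothing else about them.

\section{Hitting a comb}
Below, $c_0,c_1,c_2$ are positive constants that depend only on $\de$
and $a$. For a single interval we have the well-known generalized
arcsine law. Let $F$ be the distribution function of the beta law with
parameters $q$ and $1-q$.

\begin{lemma}\label{arc}
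$\PP\bigl(Z_0\cap[t-h,t]\ne\emptyset\bigr)=F(h/t)$ for all $t,h>0$.
Moreover, $F(x)\le x^q$ for $x>0$, and $F(x)\ge c_0x^q$ for $0<x\le1$.
\end{lemma}

\begin{proof}
If $h\ge t$, both sides of the equality are $1$. Otherwise put $s=t-h$.
By (b), (c) and the Markov property, the first zero after $s$ has the
law of $s+sG_q/G_{1-q}$, with independent $G_q$ and $G_{1-q}$. It is at
most $t$ exactly when the beta variable $G_q/(G_q+G_{1-q})$ is at most
$h/t$. Finally, the ratio
\[
\frac{F(x)}{x^q}=\frac{\sin\pi q}{\pi}\int_0^1y^{q-1}(1-xy)^{-q}\,dy
\]
increases on $(0,1]$ from $c_0=(\sin\pi q)/(\pi q)$ to $F(1)=1$.
\end{proof}

For $0<h<1/n$, the \emph{comb} $E_{n,h}$ is the union of the $n$
\emph{teeth} $I_k=[\frac kn-h,\frac kn]$, $k=1,\dots,n$.

\begin{lemma}\label{comb}
With $\la=nh^{\de/2}$,
\[
\frac{c_1\la}{1+\la}\le\PP(Z\cap E_{n,h}\ne\emptyset)\le c_2\la\,.
\]
\end{lemma}

\begin{proof}
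Let $N$ be the number of teeth met by $Z=T+Z_0$. By Lemma \ref{arc},
\[
\PP(Z\cap I_k\ne\emptyset)
 =\Ex\Bigl[F\Bigl(\frac{h}{k/n-T}\Bigr);\ T<\frac kn\Bigr]\,.
\]
This is at most $Mh^q\int_0^1s^{-q}\,ds$, where $M$ bounds the density
of $T$. For $k\ge n/2$ it is at least $c_0h^q\,\PP(T<\frac12)$. Summing
over $k$,
\begin{equation}\label{mean}
\tfrac12c_0\,\PP(T<\tfrac12)\,\la\le\Ex N\le\frac{M\la}{1-q}\,.
\end{equation}
The upper bound follows, since $\PP(N>0)\le\Ex N$.

Now stop $X$ at its first zero $\tau$ in the comb. If $\tau\in I_j$,
then the earlier teeth are missed, and the right endpoint of $I_{j+m}$ is
at distance at least $m/n$ from $\tau$. By the strong Markov property
and Lemma \ref{arc}, this tooth is met with conditional probability at
most $(nh/m)^q$. Hence
\[
\Ex N\le\PP(N>0)\Bigl(1+\sum_{m=1}^n\Bigl(\frac{nh}m\Bigr)^q\Bigr)
 \le\PP(N>0)\Bigl(1+\frac{\la}{1-q}\Bigr)\,.
\]
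Together with \eqref{mean}, this gives the lower bound.
\end{proof}

\section{Different dimensions, different systems}
An isomorphism of product systems is a measurable family of unitary
operators $\theta_t:H_t\to H'_t$ satisfying
$\theta_{s+t}=\theta_s\otimes\theta_t$. Arveson \cite[p.~12]{Ar96} asked
whether the set of isomorphism classes is uncountable. The answer is
the following theorem of Tsirelson \cite[Th.~4.2]{Ts00}.

\begin{theorem}\label{main}
The product systems $(H_{t,\de})$, $0<\de<2$, are pairwise
non-isomorphic, even if isomorphisms are not required to be measurable.
In particular, there is a continuum of pairwise non-isomorphic product
systems.
\end{theorem}

\begin{proof}
Suppose that $\de<\de'$ and that $\theta_t:H_{t,\de}\to H_{t,\de'}$ is an
isomorphism. For $n\ge2$ take $h=n^{-2/\de}<1/n$ and let
$A_n=A_{E_{n,h}}$. Lemma \ref{comb}, applied to each of the two
dimensions, gives
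\[
P_1(A_n)\ge c_1/2\,,\qquad P'_1(A_n)\le c'_2\,n^{1-\de'/\de}\to0\,.
\]
By the second relation, $\|\One_{A_n}\psi\|\to0$ for every fixed
$\psi\in L_2(\C_1,P'_1)$. Lemma \ref{two} then yields $P_1(A_n)\to0$,
contrary to the first relation.
\end{proof}

\section{Units, for completeness}
A unit is a measurable section of nonzero vectors $u_t\in H_t$ with
$u_{s+t}=u_s\otimes u_t$. The systems above have essentially one unit,
so they are of type $\mathrm{II}_0$. The argument is that of
\cite[Th.~2.1]{Ts00}, with Fatou's lemma in place of the covariance
function and the Poisson process.

\begin{theorem}
For each $\de\in(0,2)$, the units of $(H_{t,\de})$ are exactly the
sections $(e^{zt}v_t)$, $z\in\CC$.
\end{theorem}

\begin{proof}
These sections are clearly units. Letting $h\uparrow t$ in Lemma
\ref{arc}, we see that $Z_0$ almost surely meets every interval $(0,t]$.
Thus $T$ is a limit of later zeros, and $P_t$-almost every $C$ is either
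empty or infinite.

Given a unit $(u_t)$, consider the probability measure
$\mu=|u_t|^2P_t/\|u_t\|^2$ and put $p=\mu(\{\emptyset\})$. Cut $[0,t]$
into $n$ equal intervals. By \eqref{prod}, the $n$ pieces of $C$ are
independent and identically distributed under $\mu$, so each is empty
with probability $p^{1/n}$. Since $0\notin C$ almost surely, the first
piece is empty with positive probability for large $n$; hence $p>0$. The
mean number of nonempty pieces is $n(1-p^{1/n})\le\ln(1/p)$. By Fatou's
lemma, $\mu$-almost every $C$ is finite, and therefore empty. So
$u_t=g(t)v_t$, where $g$ is measurable, never zero, and satisfies
$g(s+t)=g(s)g(t)$. Such a function is an exponential.
\end{proof}

\end{document}
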